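\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[$L^2$-harmonic forms on homogeneous Einstein manifolds]{$L^2$-harmonic forms on homogeneous Einstein manifolds and the middle third of the degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{ex}[remark]{Example}
\theoremstyle{plain}
\newtheorem{teo}[remark]{Theorem}
\newtheorem{prop}[remark]{Proposition}
\newtheorem{corol}[remark]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\wedge}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\ad}{{\rm ad}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
We study the degrees in which zero belongs to the spectrum of the Hodge Laplacian of a homogeneous Einstein manifold with negative scalar curvature. If the manifold has dimension $n$ and algebraic rank $r$, we show that the Laplacian on $k$-forms is invertible for every $k\leq (n-r)/3$. As a consequence, in rank one the $L^2$-harmonic forms are confined to the middle third of the degrees. The constant $1/3$ is optimal: the Einstein extensions of the groups of unipotent triangular matrices carry $L^2$-harmonic forms whose degrees asymptotically fill the middle third. The proof rests on a bound for the weights of the cohomology of a nilsoliton. We also show that the Dodziuk--Singer conjecture fails for homogeneous Einstein manifolds of negative sectional curvature.
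\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold $M$ of dimension $n$, the Hodge Laplacian $\Delta_k$ is a self-adjoint operator on square integrable $k$-forms. Its kernel is the space of $L^2$-harmonic $k$-forms. Both the vanishing of this space and the stronger condition $0\notin{\rm spec}(\Delta_k)$ depend only on the bi-Lipschitz class of the metric.

For a symmetric space $G/K$ of non-compact type the picture is complete. Harmonic $L^2$-forms can exist only in degree $n/2$, and $0\in{\rm spec}(\Delta_k)$ exactly when $|2k-n|\leq{\rm rk}\,G-{\rm rk}\,K$ (see \cite{Bo,Ol}). Dodziuk and Singer conjectured that $L^2$-harmonic forms vanish outside the middle degree on every complete simply connected manifold with sectional curvature at most $-1$ (see \cite{Do}). Gromov proved this in the K\"ahler case \cite{Gr}, and Donnelly and Xavier obtained vanishing results under pinching assumptions \cite{DX}. The general statement was disproved by Anderson \cite{An}.

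On solvable Lie groups, vanishing and non-vanishing results for the $L^p$-cohomology were given by Pansu \cite{Pa} and by Bourdon and R\'emy \cite{BR}. They are expressed in terms of the eigenvalues of a derivation of the nilradical, and these eigenvalues can be very unevenly distributed. Homogeneity alone therefore does not force the cohomology towards the middle degree.

In the present paper we ask what remains of the symmetric picture for {\em homogeneous Einstein manifolds} of negative scalar curvature. By the solution of the Alekseevskii conjecture \cite{BL1,BL2}, these are the Einstein solvmanifolds. They occur in continuous families, their nilradicals have arbitrarily large step, and their sectional curvature usually changes sign. Moreover, the Ricci tensor controls the usual Weitzenb\"ock formula only on $1$-forms and their duals. We know of no earlier result giving, for the whole class, a range of degrees free of $L^2$-harmonic forms which grows with the dimension.

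In Section \ref{secgap} we prove that $0\notin{\rm spec}(\Delta_k)$ for $k\leq(n-r)/3$, where $r$ is the algebraic rank (Theorem \ref{main}). The main step is a Weitzenb\"ock formula for the cochain complex of a metric nilpotent Lie algebra, in which the only term without a sign is the Ricci operator, in every degree. It plays the role that Kostant's formula \cite{Ko} has for the nilradicals of parabolic subalgebras. To pass from the Lie algebra to the manifold, we combine the flow homotopy of \cite{Pa} with Rumin's retraction of the de Rham complex \cite{Ru}.

In the last section we show that the constant $1/3$ cannot be improved. More precisely, along sequences of rank-one Einstein solvmanifolds with $n\to\infty$ which carry non-zero $L^2$-harmonic $k$-forms, the possible limits of $k/n$ are exactly the points of $[1/3,2/3]$. Finally, in every sufficiently large odd dimension we give a homogeneous Einstein manifold of negative sectional curvature with non-zero $L^2$-harmonic forms.

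\smallskip
\section{Preliminaries on Einstein solvmanifolds and nilsolitons}\label{secprel}

Let $(M,g)$ be a connected homogeneous manifold with $\Ric(g)=-\lambda g$, $\lambda>0$. By \cite{BL1,BL2}, it is isometric to a simply connected solvable Lie group $S$ with a left-invariant metric. By \cite{La2} and \cite[Section 4]{He}, the group can be chosen so that its Lie algebra has the following properties:
\begin{itemize}
\item $\fs=\fa\oplus\fn$ is an orthogonal sum, where $\fn=[\fs,\fs]$ and $\fa$ is abelian;
\item $\ad_a$ is symmetric for every $a\in\fa$;
\item if $H\in\fa$ is defined by $\langle H,a\rangle=\tr\ad_a$, then $D=\ad_H|_{\fn}$ is positive definite.
\end{itemize}
The number $r=\dim\fa$ is the {\em algebraic rank}. It equals one when the sectional curvature is negative, because $\fa$ is tangent to a flat. We write
$$
N=\dim\fn=n-r,\qquad T=\tr D=|H|^2 .
$$

The Ricci operator of $\fn$, from now on denoted by $\Ric$, satisfies
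\begin{equation}\label{soliton}
\Ric=-\lambda I+D,\qquad \tr(\Ric\, D)=0 .
\end{equation}
In particular $\tr D^2=\lambda T$. A metric nilpotent Lie algebra satisfying \eqref{soliton} for a positive definite derivation $D$ is a {\em nilsoliton}. Conversely, the extension $\R H\oplus\fn$ of a nilsoliton with $\ad_H|_\fn=D$, $H\perp\fn$ and $|H|^2=\tr D$ is Einstein with constant $-\lambda$ \cite{La1}.

Let $\fn$ be any metric nilpotent Lie algebra, with an orthonormal basis $(e_i)$ and structure constants $c_{ij}^k=\langle[e_i,e_j],e_k\rangle$. Put $A_i=\ad_{e_i}$ and
$$
P=\sum_iA_i^*A_i,\qquad Q=\frac12\sum_iA_iA_i^* .
$$
These operators do not depend on the basis. We have
\begin{equation}\label{PQ}
\Ric=\tfrac12(Q-P),\qquad \tr P=2\tr Q,\qquad \langle Pe_i,e_j\rangle=\tr(A_i^*A_j),
\end{equation}
where the first identity is the usual formula for the Ricci operator of a nilpotent Lie group.

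We identify $\fn$ with $\fn^*$ by the inner product. On $\Lambda\fn^*$, let $\ve_i$ be the exterior product by $e^i$ and let $\iota_i=\ve_i^*$ be the contraction by $e_i$. An endomorphism $F$ of $\fn$ extends to the derivation
$$
\widehat F=\sum_{i,j}\langle Fe_j,e_i\rangle\,\ve_i\iota_j .
$$
The differential of the Lie algebra and its Laplacian are
$$
d_0=\sum_kL_k\iota_k,\qquad L_k=-\frac12\sum_{i,j}c_{ij}^k\,\ve_i\ve_j,\qquad \Box=d_0d_0^*+d_0^*d_0 .
$$
The kernel $\mathcal H^k$ of $\Box$ on $\Lambda^k\fn^*$ is isomorphic to $H^k(\fn)$.

For a nilsoliton, the eigenvalues of $\widehat D$ are called {\em weights}. If $De_i=\mu_ie_i$, the form $e^{i_1}\W\dots\W e^{i_k}$ has weight $\mu_{i_1}+\dots+\mu_{i_k}$. Since $D$ is a symmetric derivation, $\widehat D$ commutes with $d_0$ and $d_0^*$, and so it preserves $\mathcal H^k$.

\smallskip
\section{A spectral gap outside the middle third}\label{secgap}

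We begin with the Weitzenb\"ock formula mentioned in the Introduction.

\begin{prop}\label{weitz}
On every metric nilpotent Lie algebra,
\begin{equation}\label{box}
\Box=\sum_kL_kL_k^*+\sum_m\widehat A_m^{\,*}\widehat A_m+2\,\widehat{\Ric}.
\end{equation}
\end{prop}

\begin{proof}
We have $d_0^*=\sum_l\ve_lL_l^*$. The operators $L_k$ commute with the $\ve_l$, and the $L_l^*$ commute with the $\iota_k$. Using $\iota_k\ve_l=\delta_{kl}-\ve_l\iota_k$, we get
$$
\Box=\sum_kL_kL_k^*+\sum_{k,l}\ve_l\,[L_l^*,L_k]\,\iota_k .
$$
The same anticommutation rule gives
$$
[L_l^*,L_k]=\frac12\sum_{i,j}c_{ij}^kc_{ij}^l-\sum_{i,j,m}c_{mi}^kc_{mj}^l\,\ve_i\iota_j ,
$$
and the first sum on the right is $\langle Qe_k,e_l\rangle$. Therefore
$$
\Box=\sum_kL_kL_k^*+\widehat Q+U,\qquad U=-\sum_{i,j,k,l,m}c_{mi}^kc_{mj}^l\,\ve_l\ve_i\iota_j\iota_k .
$$
On the other hand,
$$
\sum_m\widehat A_m^{\,*}\widehat A_m=\sum_{i,j,k,l,m}c_{mi}^kc_{mj}^l\,\ve_i\iota_k\ve_l\iota_j=\widehat P+U .
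$$
The formula now follows from \eqref{PQ}.
\end{proof}

\begin{corol}\label{weights}
On a nilsoliton with $\Ric=-\lambda I+D$, every weight of $\mathcal H^k$ is at most $\lambda k$.
\end{corol}

\begin{proof}
If $0\neq\beta\in\mathcal H^k$ has weight $w$, then \eqref{box} gives
$0=\langle\Box\beta,\beta\rangle\geq2(w-\lambda k)|\beta|^2$.
\end{proof}

We shall compare these weights with $T/2$, so we need a lower bound for $T$. For the nilradical of a Borel subalgebra, $T/\lambda$ is computed by the formula of Freudenthal and de Vries. In general we use the following estimate.

\begin{prop}\label{trace}
Every nilsoliton of dimension $N\geq1$ satisfies $T>\frac23\lambda N$.
\end{prop}

\begin{proof}
On $\Lambda^2\fn^*$ consider the symmetric operators $U$, as above, and $V=\sum_kL_kL_k^*=d_0d_0^*$. We claim that
\begin{equation}\label{square}
\tr(U+V)^2=\tr P^2+\tr Q^2-4\tr(PQ).
\end{equation}

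Since $d_0^*d_0=Q$ on $1$-forms, we have $\tr V^2=\tr Q^2$. On $2$-forms $U+\widehat Q=\Box-V=d_0^*d_0$, and this operator vanishes on the image of $V$. Choosing a basis with $Qe_i=q_ie_i$, we obtain
$$
\tr(UV)=-\tr(\widehat QV)=-\sum_{i<j}(q_i+q_j)\,|[e_i,e_j]|^2=-\tr(PQ).
$$

The operator $U$ is the restriction to skew-symmetric tensors of
$$
\widetilde U=\sum_m\left(A_m^*\otimes A_m+A_m\otimes A_m^*\right).
$$
If $s$ denotes the flip of $\fn\otimes\fn$, then $2\tr U^2=\tr\widetilde U^2-\tr(\widetilde U^2s)$. By nilpotency $\tr(A_mA_l)=0$, so \eqref{PQ} gives $\tr\widetilde U^2=2\tr P^2$. From $\tr((X\otimes Y)s)=\tr(XY)$ we get
$$
\tr(\widetilde U^2s)=4\tau,\qquad \tau=\sum_{m,l}\tr(A_m^*A_l^*A_mA_l).
$$
The Jacobi identity determines $\tau$. Indeed,
$$
4\tr(PQ)-2\tau=\sum_{m,l}|[A_m,A_l]|^2=\sum_{m,l}|\ad_{[e_m,e_l]}|^2=2\tr(PQ).
$$
Thus $\tau=\tr(PQ)$ and $\tr U^2=\tr P^2-2\tr(PQ)$. This proves \eqref{square}.

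The left-hand side of \eqref{square} is non-negative, so $\tr(PQ)\leq2\tr\Ric^2$. By \eqref{soliton} and \eqref{PQ},
$$
\tr\Ric^2=-\lambda\tr\Ric=\tfrac12\lambda\tr Q .
$$
Since $Q=P+2D-2\lambda I$, it follows that
$$
\tr Q^2=\tr(PQ)+2\tr(DQ)-2\lambda\tr Q\leq2\tr(DQ)-\lambda\tr Q .
$$
Using $\tr D^2=\lambda T$, we can rewrite this as
$$
\tr(D-Q)^2\leq\lambda\,(T-\tr Q).
$$
Now $Q$ vanishes on $[\fn,\fn]^\perp\neq0$, whereas $D$ is positive definite. Hence $D\neq Q$ and $\tr Q<T$. Taking the trace in \eqref{soliton}, we conclude that $\lambda N=T+\frac12\tr Q<\frac32T$.
\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $M$ be a connected homogeneous Einstein manifold of dimension $n$ and algebraic rank $r$, with Einstein constant $-\lambda<0$. If $k<T/(2\lambda)$, then zero belongs to the spectrum of neither $\Delta_k$ nor $\Delta_{n-k}$. In particular, this holds for every
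$$
k\leq\frac{n-r}{3}.
$$
\end{teo}

\begin{proof}
The last assertion follows from the first and Proposition \ref{trace}. By Hodge duality, it is enough to consider $\Delta_k$.

We view forms on $M=S$ as functions with values in $\Lambda\fa^*\otimes\Lambda\fn^*$, and we give weight zero to $\Lambda\fa^*$. Take an orthonormal basis $(a_s)$ of $\fa$ and an orthonormal basis $(e_i)$ of eigenvectors of $D$. Then
$$
d=d_0+d_1+d_\fa,\qquad d_1=\sum_i\ve_i\,e_i,\qquad d_\fa=\sum_sa^s\W\mathcal L_{a_s},
$$
where in $d_1$ the left-invariant vector field $e_i$ differentiates the coefficients.

Let $\Pi$ be the pointwise orthogonal projection onto $\Lambda\fa^*\otimes\ker\Box$. Put $\delta_0=d_0^*\Box^{-1}(1-\Pi)$, so that $d_0\delta_0+\delta_0d_0=1-\Pi$. The operator $\delta_0$ anticommutes with exterior products and contractions in the directions of $\fa$. It commutes with each $\mathcal L_{a_s}$, because $\ad_{a_s}$ is a symmetric derivation. Hence it anticommutes with $d_\fa$, and
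$$
1-d\delta_0-\delta_0d=\Pi-E,\qquad E=d_1\delta_0+\delta_0d_1 .
$$
The left-invariant first order operator $E$ preserves the degree and strictly raises the weight. So $E^m=0$ for some $m\geq1$. Set
$$
R=(\Pi-E)^m,\qquad G=\delta_0\sum_{j=0}^{m-1}(\Pi-E)^j .
$$
Then $R$ commutes with $d$ and with the contraction $\iota_H$, and
\begin{equation}\label{retract}
1-R=dG+Gd,\qquad R=\sum_{j=0}^{m-1}(-E)^j\,\Pi\,(\Pi-E)^{m-1-j}.
\end{equation}

Let $\Phi_t$ be the right translation by $\exp(-tH)$. The pull-back $\Phi_t^*$ commutes with $d$, $\delta_0$, $\Pi$ and $\iota_H$, hence also with $E$. It multiplies a left-invariant form of weight $w$ by $e^{tw}$, and the volume form by $e^{tT}$. Therefore it multiplies the $L^2$-norm of any form of pure weight $w$ by $e^{t(w-T/2)}$. By Corollary \ref{weights}, the $k$-forms in the image of $\Pi$ have only weights $w\leq\lambda k$. Put $\gamma=T/2-\lambda k>0$.

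Denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the $L^2$-product and its norm, and by $\|\cdot\|_m$ the Sobolev norm of order $m$. From now on all forms have all their derivatives in $L^2$. For $k$-forms $\xi$ and $\eta$, the second identity in \eqref{retract} gives
\begin{equation}\label{decay}
\begin{aligned}
|(\Phi_t^*R\xi,\eta)|&\leq\sum_{j=0}^{m-1}\left|\left(\Phi_t^*\,\Pi\,(\Pi-E)^{m-1-j}\xi,\,(E^*)^j\eta\right)\right|\\
&\leq Ce^{-\gamma t}\,\|\xi\|_m\|\eta\|_m,\qquad t\geq0 .
\end{aligned}
\end{equation}
Let $\omega$ be a $k$-form. Since $\frac{d}{dt}\Phi_t^*=-\Phi_t^*(d\iota_H+\iota_Hd)$, and since $(\Phi_t^*R\omega,\omega)\to0$ by \eqref{decay}, we have
$$
(R\omega,\omega)=\int_0^\infty\left[(\Phi_t^*R\omega,\,H^\flat\W d^*\omega)+(\Phi_t^*R\,\iota_Hd\omega,\,\omega)\right]dt .
$$
All the forms in the integrand have degree $k$, so \eqref{decay} applies to both terms. Moreover, the first identity in \eqref{retract} gives
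$$
\|\omega\|^2=(R\omega,\omega)+(G\omega,d^*\omega)+(Gd\omega,\omega).
$$
Altogether,
\begin{equation}\label{estimate}
\|\omega\|^2\leq C'\,\|\omega\|_m\left(\|d\omega\|_m+\|d^*\omega\|_m\right).
\end{equation}

Since $M$ has bounded geometry, $\|\cdot\|_m$ is equivalent to $\|(1+\Delta)^{m/2}\cdot\|$, and the same holds for the Sobolev norms of every order. Let $\omega$ lie in the spectral subspace of $\Delta_k$ corresponding to $[0,\epsilon^2]$, with $\epsilon\leq1$. Then all its derivatives are in $L^2$, and \eqref{estimate} gives $\|\omega\|^2\leq C''\epsilon\|\omega\|^2$, with $C''$ independent of $\epsilon$. For small $\epsilon$ this subspace is therefore zero.
\end{proof}

\begin{corol}\label{third}
Let $M$ be a connected homogeneous Einstein $n$-manifold with negative scalar curvature and algebraic rank one, for instance one with negative sectional curvature. If $0\in{\rm spec}(\Delta_k)$, in particular if $M$ carries a non-zero $L^2$-harmonic $k$-form, then
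$$
\frac n3\leq k\leq\frac{2n}3 .
$$
\end{corol}

\begin{proof}
By Theorem \ref{main}, the integers $3k$ and $3(n-k)$ are larger than $n-1$.
\end{proof}

\begin{remark}
For the real hyperbolic space $T/(2\lambda)=(n-1)/2$. For the complex hyperbolic space of real dimension $2m+2$, it equals $m+1/(m+2)$. In both cases Theorem \ref{main} gives exactly the degrees in which the Laplacian is invertible.
\end{remark}

\smallskip
\section{Homogeneous examples with harmonic forms off the middle degree}\label{secex}

In this section we first give a criterion for the existence of $L^2$-harmonic forms, and then we apply it to two families of nilsolitons. The criterion is an instance of the duality method of \cite{Pa} (see also \cite{BR}).

\begin{prop}\label{exist}
Let $S$ be the rank-one Einstein extension of a nilsoliton $\fn$ of dimension $N$, and let $\mu$ be the smallest eigenvalue of $D$. Suppose that $\beta_1,\beta_2\in\Lambda\fn^*$ are closed forms, each of pure degree and pure weight, such that
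\begin{itemize}
\item both weights are larger than $T/2-\mu$;
\item $\beta_1\W\beta_2$ is a non-zero form of degree $N-1$.
\end{itemize}
Then the space of $L^2$-harmonic forms of degree $\deg\beta_1+1$ on $S$ is infinite-dimensional.
\end{prop}

\begin{proof}
Let $\mathcal N\subset S$ be the subgroup with Lie algebra $\fn$. The map $(x,t)\mapsto x\exp(-tH)$ identifies $S$ with $\mathcal N\times\R$, with the metric
$$
T\,dt^2+\sum_ie^{2\mu_it}(e^i)^2 .
$$
An invariant form on $\mathcal N$ of weight $w$ has pointwise norm proportional to $e^{-wt}$, while the volume density is proportional to $e^{Tt}$.

Choose a smooth function $\chi(t)$ equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. For $f_1,f_2\in C_c^\infty(\mathcal N)$ consider the closed forms
$$
\omega_j=d(\chi f_j\beta_j)=\chi'f_j\,dt\W\beta_j+\chi\,df_j\W\beta_j,\qquad j=1,2 .
$$
They are square integrable, since all the weights of $df_j\W\beta_j$ exceed $T/2$. The top degree form $\omega_1\W\omega_2$ vanishes for $t\geq1$, where it does not contain $dt$. By Stokes' theorem,
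$$
\int_S\omega_1\W\omega_2=\pm\int_{\mathcal N}f_1\,\beta_1\W df_2\W\beta_2=\int_{\mathcal N}f_1\,(Xf_2)\,dV,
$$
where $X$ is a non-zero left-invariant vector field determined by $\beta_1\W\beta_2$. Take $f_2$ with $Xf_2\not\equiv0$, and $f_1=Xf_2$. Then the integral is positive.

Since $S$ is complete, $\omega_1$ is the sum of its harmonic projection and of an $L^2$-limit of differentials of compactly supported forms. The second summand pairs to zero with $\omega_2$, so the harmonic projection does not vanish. Left translates of $(\omega_1,\omega_2)$ with mutually disjoint supports have a diagonal pairing matrix. They give infinitely many linearly independent harmonic forms.
\end{proof}

Let $\fn_m$ be the Lie algebra of strictly upper triangular real $m\times m$ matrices, and declare the elementary matrices $e_{ij}$, $i<j$, orthonormal. Counting brackets gives
$$
Qe_{ij}=(j-i-1)\,e_{ij},\qquad Pe_{ij}=(m-j+i-1)\,e_{ij}.
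$$
So $\fn_m$ is a nilsoliton with
$$
\lambda=\frac m2,\qquad De_{ij}=(j-i)\,e_{ij},\qquad N=\frac{m(m-1)}2,\qquad T=\frac{m^3-m}6 .
$$
We denote by $S_m$ its rank-one Einstein extension.

\begin{teo}\label{sharp}
Let $\kappa\in[1/3,2/3]$. For large $m\equiv2\pmod4$ there are integers $k_m$, with $k_m/\dim S_m\to\kappa$, such that the space of $L^2$-harmonic $k_m$-forms on $S_m$ is infinite-dimensional. In particular, the constant $1/3$ in Theorem \ref{main} and in Corollary \ref{third} is optimal.
\end{teo}

\begin{proof}
By Hodge duality we may assume $\kappa\leq1/2$. Then we can write
$$
\kappa=\tfrac13+\eta^2-\tfrac23\eta^3,\qquad\text{with }\eta\in[0,\tfrac12].
$$

For a set $I$ of pairs $(i,j)$ with $i<j$, let $\beta_I$ be the product of the dual forms $e^{ij}$, $(i,j)\in I$. Its weight is $w(I)=\sum_{(i,j)\in I}(j-i)$. We have $d_0e^{ij}=-\sum_{i<l<j}e^{il}\W e^{lj}$. So $\beta_I$ is closed provided that, for every $(i,j)\in I$ and $i<l<j$, at least one of $(i,l)$ and $(l,j)$ is in $I$. This holds for the set of inversions of a permutation and for its complement; these are the cocycles of \cite{Ko}.

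For $m\equiv2\pmod4$ the integer $T$ is odd. Suppose that $I$ is the set of inversions of a permutation fixing $1$ and $2$, and that $w(I)=(T-1)/2$. Then $I\cup\{(1,2)\}$ is also a set of inversions, and its complement $I'$ has weight $(T-1)/2$. As $\mu=1$, Proposition \ref{exist} applies to $\beta_I$ and $\beta_{I'}$, and it gives harmonic forms of degree $|I|+1$. It remains to find such an $I$ with $|I|=(\kappa+o(1))N$.

We use permutations acting on disjoint intervals of $\{3,\dots,m\}$, whose sets of inversions are disjoint. Exchanging two adjacent blocks of lengths $a$ and $b$ produces $ab$ inversions, of total weight $ab(a+b)/2$. Reversing in addition the last $y\leq b$ entries of the second block produces $y(y-1)/2$ further inversions, of total weight $(y^3-y)/6$.

Put $\ell=m-2-\lceil18m^{2/3}\rceil$ and $y=\lfloor\eta\ell\rfloor$. Let $a$ be the largest integer in $[0,\ell/2]$ for which
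$$
\rho=\frac{T-1}2-\frac{a(\ell-a)\ell}2-\frac{y^3-y}6
$$
is non-negative. We have $(T-1)/2\sim m^3/12$. So for large $m$ this expression is positive at $a=0$ and negative at $a=\lfloor\ell/2\rfloor$. It decreases by less than $m^2$ when $a$ increases by one. Hence $\rho$ is an integer with $0\leq\rho<m^2$.

By the Wieferich--Kempner theorem, every non-negative integer is a sum of nine non-negative cubes. Write $\rho=b_1^3+\dots+b_9^3$, so that $b_s\leq m^{2/3}$. On an interval of length $\ell$ take the permutation described above, with parameters $a$, $b=\ell-a$ and $y$. On nine further intervals, of lengths $2b_s$, exchange the two halves; this contributes the weights $b_s^3$. All these intervals fit in $\{3,\dots,m\}$. The resulting set $I$ has weight $(T-1)/2$, and
$$
|I|=a(\ell-a)+\frac{y(y-1)}2+O(m^{4/3})=\left(\frac16-\frac{\eta^3}3+\frac{\eta^2}2+o(1)\right)m^2 .
$$
This is $(\kappa+o(1))N$, as required.
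\end{proof}

\begin{remark}
For $\fn_m$, Corollary \ref{weights} says that $w(I)\leq\frac m2|I|$ for every set of inversions $I$. This is the inequality of Daniels \cite{Da} between the rank correlation coefficients of Spearman and Kendall, which is an equality for cyclic shifts.
\end{remark}

We now show that harmonic forms can leave the middle degree even when the sectional curvature is negative.

\begin{ex}\label{negative}
For $c,u>0$ consider the orthogonal sum
$$
\fs(m,c,u)=\R A\oplus\C^m\oplus\R^3\oplus\R Z,\qquad |A|=|Z|=1 .
$$
Let $\ad_A$ act on the last three summands as multiplication by $1$, $u$ and $2$ respectively. The only other non-zero brackets are $[X,Y]=c\,\langle JX,Y\rangle Z$ for $X,Y\in\C^m$, where $J$ is the complex structure. On these three summands, the Ricci operator of the nilradical has the eigenvalues $-c^2/2$, $0$ and $mc^2/2$. Choose
$$
u_m=\frac{m+2}{m+1},\qquad c_m^2=4+\frac{6u_m}{m+1}.
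$$
Then \eqref{soliton} holds with $\lambda=\frac12(m+2)c_m^2$ and $D=\ad_H|_\fn$, where $H=\frac12(m+1)c_m^2A$. Moreover $|H|^2=\tr D$. So $\fs(m,c_m,u_m)$ defines an Einstein solvmanifold $M_m$ of dimension $2m+5$.

Let $x^j,y^j$ be the real coordinates of $\C^m$, let $v^1,v^2,v^3$ be those of $\R^3$, and let $z$ be dual to $Z$. The forms
$$
\beta_1=z\W x^1\W\dots\W x^m,\qquad\beta_2=y^1\W\dots\W y^m\W v^1\W v^2
$$
are closed on the nilradical, and their product is non-zero of degree $N-1$. In units of $\mu$ their weights are $m+2$ and $m+2u_m$, while $T/2-\mu$ equals $m+\frac32u_m$. For $m\geq3$ we have $u_m<4/3$. Then Proposition \ref{exist} gives an infinite-dimensional space of $L^2$-harmonic $(m+2)$-forms on $M_m$.

We claim that $M_m$ has negative sectional curvature for large $m$. Up to the action of ${\rm U}(m)$, every $2$-plane lies in the subalgebra $\fs(2,c_m,u_m)$. The corresponding subgroup is totally geodesic, as it is the fixed set of the isometric automorphism acting as $-1$ on $\C^{m-2}$. Since $(c_m,u_m)\to(2,1)$, it is enough to show that $\fs(2,2,1)$ has sectional curvature at most $-1$.

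This algebra is contained in $\R A\oplus\C^2\oplus\C^3\oplus\R Z$, the Iwasawa algebra of a complex hyperbolic space with curvature in $[-4,-1]$. The normal space is $J\R^3$. If $v(X)$ denotes the component of $X$ in $\R^3$, the Koszul formula gives the second fundamental form
$$
{\rm II}(X,Y)=-J\left(z(X)\,v(Y)+z(Y)\,v(X)\right).
$$
Consequently,
$$
\langle{\rm II}(X,X),{\rm II}(Y,Y)\rangle-|{\rm II}(X,Y)|^2=-|z(X)\,v(Y)-z(Y)\,v(X)|^2\leq0,
$$
and the claim follows from the Gauss equation.

As $\dim M_m$ is odd, for large $m$ a rescaling of $M_m$ is a homogeneous Einstein counterexample to the Dodziuk--Singer conjecture.
\end{ex}

\begin{remark}
Two refinements are not settled here. We do not know whether $(n-r)/3$ can be replaced in Theorem \ref{main} by any number smaller than $n/3$ when $r>1$; products of copies of the hyperbolic $3$-space have zero in the spectrum in degree $n/3$. Nor do we know the optimal range of degrees under the additional assumption of negative sectional curvature.
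\end{remark}

\end{document}
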